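\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\An}{\mathbb A_n^+}
\newcommand{\cE}{\mathcal E}
\newcommand{\uX}{\underline X}
\newcommand{\uY}{\underline Y}
\newcommand{\uB}{\underline B}
\newcommand{\one}{\underline 1}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}

\begin{document}
\setcounter{tocdepth}{1}
\title[Exponential mixing for area tilted line ensembles]{Exponential mixing and optimal relaxation rates for Brownian line ensembles with geometric area tilt}
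\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\la$-tilted line ensemble consists of infinitely many ordered Brownian lines above a wall, with the area under the $i$-th line penalized at rate $\la^{i-1}$, where $\la>1$. Caputo and Ganguly proved that it is mixing and bounded the covariance of its top line at distance $t$ by $C\exp(-c(\log t)^{3/7})$. Ganguly and Winstein recently obtained exponential decay for sufficiently large $\la$, and predicted it for all $\la>1$.

We prove this prediction and determine the order of the rate. For every $\la>1$, the covariance of any two lines is asymptotic to a positive multiple of $e^{-\ga t}$, where $\ga$ is within universal constant factors of $\min(1,\la-1)^{1/3}$. The past and future of the entire ensemble decouple in total variation at the same rate. We show that the ensemble is a Markov process in $\ell^2$ with a trace class semigroup, and that $\ga$ is its spectral gap. We also find the order of the gap of the $n$-line ensemble, uniformly in $n$ and $\la$. The main tool is a virial identity applied to an increasing eigenfunction.
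\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper determines how fast area tilted line ensembles forget their past. We first describe the model informally and recall what is known about this question.

Families of ordered random curves appear throughout random matrix theory and the study of growth models. A useful feature of many of them is the Brownian-Gibbs property: inside a finite window, and given everything outside it, the curves are Brownian bridges conditioned on keeping their order. The best known example is the Airy line ensemble \cite{CH}. There, determinantal formulas show that the covariance of the stationary top line decays like $t^{-2}$ \cite{PS}. Thus an infinite stack of curves can have a long memory.

\medskip\noindent
\textbf{Level lines and geometric area tilts:}
A low temperature Solid-On-Solid surface above a wall has many nested macroscopic level lines \cite{CLMST}. To model them, Caputo, Ioffe and Wachtel \cite{CIW1,CIW2} considered ordered Brownian lines $X^1>X^2>\dots>0$ weighted by $\exp(-\sum_i\la^{i-1}\int X^i)$, with $\la>1$. They constructed a stationary limit with infinitely many lines, the \emph{$\la$-tilted line ensemble} (LE). With one line this is the Ferrari-Spohn diffusion \cite{FS}. With finitely many lines and $\la=1$ it is determinantal \cite{IVW}, but no such structure is known for $\la>1$. Uniqueness among uniformly tight states whose low lines approach the wall was proved by Caputo and Ganguly \cite{CG}, and states without this tightness were classified in \cite{BCG}.

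With $n$ lines the model is a reversible diffusion. Dembo, Lubetzky and Zeitouni \cite{DLZ} showed that it has a spectral gap, by a compactness argument which gives no control in $n$. For infinitely many lines, \cite[Theorems 3.4 and 3.5]{CG} established mixing and the bound
\begin{equation}\label{eq:CG}
|\cov(X^1(0),X^1(t))|\le C\exp\big(-c(\log t)^{3/7}\big),
\end{equation}
and left the true order of decay open. The strongest result to date is due to Ganguly and Winstein \cite{GW}. They proved that there is $\la_0>1$ such that for $\la\ge\la_0$,
\begin{equation}\label{eq:GW}
0\le\cov(X^i(0),X^j(t))\le C\la^{-(i+j-2)/3}e^{-ct},
\end{equation}
and that for these $\la$ the gap is bounded below uniformly in $n$. Their proof embeds a branching process in the ensemble, and large $\la$ is needed to make it supercritical. They predicted that \eqref{eq:GW} holds for all $\la>1$, with a rate that vanishes as $\la\downarrow1$. Both \cite{CG} and \cite{GW} also suggest viewing the LE as an infinite dimensional diffusion.

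The present article establishes the following, for every $\la>1$.
\begin{itemize}
\item Exact exponential asymptotics for covariances, and for the total variation mixing coefficient of the whole ensemble.
\item Upper and lower bounds on the spectral gap that match up to universal constants, for any finite or infinite number of lines.
\item The Markov property of the infinite LE, with a continuous transition density and discrete spectrum.
\end{itemize}
Precise statements appear in Section \ref{sec:main}, after the necessary definitions.

\section{Setup and known facts}\label{sec:setup}
The letters $c,C$ denote positive universal constants, while $c_\la,C_\la$ may depend on $\la$ only. Vectors are ordered coordinatewise, and ``increasing'' is meant in the weak sense. We write $\preceq$ for stochastic domination, $|\cdot|$ for the Euclidean or $\ell^2$ norm, and $\one=(1,\dots,1)$.

\subsection{Line ensembles with area tilts}
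Let $\An=\{x\in\R^n:x_1>\dots>x_n>0\}$. We need general tilts $a\in(0,\infty)^n$, and we set $V(x)=a\cdot x$. Take an interval $[\ell,r]$, a continuous floor $h\ge0$, and $x,y\in\An$ with $x_n>h(\ell)$ and $y_n>h(r)$. Then $\bbP^{x,y}_{\ell,r}[\,\cdot\mid a,h]$ is the probability measure obtained from $n$ independent standard Brownian bridges $\uX=(X^1,\dots,X^n)$, running from $x$ to $y$, by applying the weight
\[
\exp\Big(-\int_\ell^rV(\uX(s))\dd s\Big)\,\mathbf 1\{X^1>\dots>X^n>h\text{ on }[\ell,r]\}.
\]
We omit $h$ when it is zero.

\subsection{The stationary measures}
Let $H=H_a=-\frac12\Delta+V$ on $L^2(\An)$, with Dirichlet boundary conditions. The following facts are standard; see \cite[Chapter XIII]{RS} and \cite[Section 2]{DLZ}. The operator $H$ has compact resolvent. Its lowest eigenvalue $E=E_a$ is simple, with a normalized eigenfunction $\Phi>0$. The probability measure $\pi_a=\Phi^2\dd x$ is reversible for the Markov semigroup
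\[
P_tg=\Phi^{-1}e^{-t(H-E)}(g\Phi).
\]
This is the semigroup of the diffusion
\begin{equation}\label{eq:sde}
\mathrm d\uX(t)=\nabla\log\Phi(\uX(t))\dd t+\mathrm d\uB(t),
\end{equation}
which never leaves $\An$. For $t>0$ and $g\in L^2(\pi_a)$, the function $P_tg$ is smooth in $\An$. The Dirichlet form is $\cE(f,g)=\frac12\pi_a(\nabla f\cdot\nabla g)$. Its domain contains polynomials and Lipschitz functions, and has $C_c^\infty(\An)$ as a core. We write $\gap(a)$ for the smallest positive eigenvalue of $H-E$.

Let $\bbP_x^a$ be the law of \eqref{eq:sde} started at $x$, and $\mu_a$ the law of its stationary version on $\R$. By the Feynman-Kac formula and the eigenfunction expansion of $e^{-TH}$, for fixed $x,y\in\An$ one has
\begin{equation}\label{eq:limits}
\bbP^{x,y}_{0,T}[\,\cdot\mid a]\to\bbP^a_x,\qquad \bbP^{x,y}_{-T,T}[\,\cdot\mid a]\to\mu_a,\qquad T\to\infty,
\end{equation}
on bounded time intervals. The measure $\mu_a$ has the \emph{Brownian-Gibbs (BG) property}. That is, given the lines of index larger than $k$ and all lines outside $(\ell,r)$, the top $k$ lines on $[\ell,r]$ have law $\bbP^{x,y}_{\ell,r}[\,\cdot\mid(a_1,\dots,a_k),X^{k+1}]$, where $x,y$ are their positions at times $\ell,r$.

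For the geometric tilts $a_i=\la^{i-1}$, $1\le i\le n$, we write
\[
\mu_n^0=\mu_a,\qquad\pi_n=\pi_a,\qquad P^n_t=P_t,\qquad\ga_n=\gap(a),\qquad M_n=\pi_n(x_1).
\]
\begin{theorem}[\cite{CIW2,DLZ}]\label{th:known}
Fix $\la>1$. The measure $\mu_n^0$ is the limit as $T\to\infty$ of the $n$-line ensemble on $[-T,T]$ with zero boundary conditions. As $n\to\infty$, any finite number of top lines converge weakly, uniformly on compact intervals, to those of a stationary ensemble $\mu^0$ of infinitely many strictly ordered lines. The measure $\mu^0$ has the BG property.
\end{theorem}
The measure $\mu^0$ is the $\la$-tilted LE. We denote the law of $\uX(0)$ under $\mu^0$ by $\pi_\infty$.

\subsection{Monotonicity and scaling}
\begin{lemma}[{\cite{CIW1}; see also \cite[Section 2]{CG}}]\label{lem:mono}
The measure $\bbP^{x,y}_{\ell,r}[\,\cdot\mid a,h]$ is stochastically increasing in $x$, $y$ and $h$, and decreasing in $a$. Conditioning the lines to stay below a continuous ceiling decreases it.
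\end{lemma}
Together with \eqref{eq:limits} and Brownian scaling, this has the following consequences.
\begin{enumerate}
\item[(M1)] The measure $\pi_a$ is stochastically decreasing in $a$. For $s>0$, $\pi_{sa}$ is the image of $\pi_a$ under $x\mapsto s^{-1/3}x$, and $\gap(sa)=s^{2/3}\gap(a)$.
\item[(M2)] Under $\pi_a$, the law of $(x_1,\dots,x_k)$ dominates $\pi_{(a_1,\dots,a_k)}$, and the law of $(x_{k+1},\dots,x_n)$ is dominated by $\pi_{(a_{k+1},\dots,a_n)}$.
\item[(M3)] If $g$ is increasing and Lipschitz, then $P_tg$ is increasing, and for $\varepsilon>0$,
\[
P_tg(x+\varepsilon\one)\le P_t[g(\cdot+\varepsilon\one)](x).
\]
\end{enumerate}
For the last inequality, note that $\bbP^{x+\varepsilon\one,y}_{0,T}[\,\cdot\mid a]\preceq\bbP^{x+\varepsilon\one,y+\varepsilon\one}_{0,T}[\,\cdot\mid a,\varepsilon]$, and that the latter is a translate of $\bbP^{x,y}_{0,T}[\,\cdot\mid a]$. By (M1) and (M2), $M_n$ is increasing in $n$ and
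\begin{equation}\label{eq:means}
\pi_n(x_i)\le\la^{-(i-1)/3}M_n .
\end{equation}

\subsection{Log-concavity}
Since $\An$ and $V$ are convex, $\Phi$ is log-concave by a theorem of Brascamp and Lieb \cite[Section 6]{BL}. Hence the marginals of $\pi_a$ are log-concave. A nonnegative random variable with a log-concave density and mean $m$ has $p$-th moment at most $p!\,m^p$ \cite{BMP}. Thus
\begin{equation}\label{eq:moments}
\pi_a(x_i^p)\le p!\,\pi_a(x_i)^p,\qquad p\in\mathbb N.
\end{equation}
Concavity of $\log\Phi$ also implies that two solutions of \eqref{eq:sde} driven by the same Brownian motion never increase their distance. Therefore
\begin{equation}\label{eq:grad}
|\nabla P_tg|\le P_t|\nabla g|
\end{equation}
for smooth $g$ with bounded gradient, and by density for all $g$ in the domain of $\cE$.

\section{Main results}\label{sec:main}
Throughout, we set
\[
N=\lceil1/\log\la\rceil,\qquad\text{so that}\qquad\la^{N-1}<e\le\la^N.
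\]
This is the number of lines whose tilt is comparable to that of the top line. Note that $1/N$ is within universal constant factors of $\min(1,\la-1)$.

\subsection{Decay of correlations and mixing}
In the first two theorems $\uX$ has law $\mu^0$.
\begin{theorem}[Decay of correlations]\label{th:cov}
For every $\la>1$ the limit $\ga=\lim_{n}\ga_n$ exists and satisfies
\begin{equation}\label{eq:rate}
c\min(1,\la-1)^{1/3}\le\ga\le C\min(1,\la-1)^{1/3}.
\end{equation}
For all $i,j\ge1$ and $t\ge0$,
\begin{equation}\label{eq:covbound}
0\le\cov(X^i(0),X^j(t))\le CN^{4/3}\la^{-(i+j-2)/3}e^{-\ga t}.
\end{equation}
Moreover, there are $\ga'=\ga'(\la)>\ga$ and constants $c_{ij}=c_{ij}(\la)>0$ such that
\begin{equation}\label{eq:covasym}
\cov(X^i(0),X^j(t))=c_{ij}\,e^{-\ga t}+O(e^{-\ga't}),\qquad t\to\infty.
\end{equation}
\end{theorem}
The bound \eqref{eq:covbound} improves \eqref{eq:CG} and extends \eqref{eq:GW} to the full range of $\la$. By \eqref{eq:covasym}, its exponent is optimal for every pair of lines.

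The next result concerns arbitrary observables, which may involve all the lines at once. Let $\uX_{\le0}$ and $\uX_{\ge t}$ be the restrictions of $\uX$ to $(-\infty,0]$ and $[t,\infty)$. Let $\beta(t)$ be the total variation distance between their joint law and the product of their laws.
\begin{theorem}[Mixing]\label{th:mix}
Let $\la>1$ and $t>0$. For all square integrable $F=F(\uX_{\le0})$ and $G=G(\uX_{\ge t})$,
\[
|\cov(F,G)|\le e^{-\ga t}\sqrt{\var(F)\var(G)},
\]
and equality is attained by nonconstant $F,G$. Moreover, there is $b=b(\la)\in(0,\infty)$ such that $\beta(t)=b\,e^{-\ga t}+O(e^{-\ga't})$ as $t\to\infty$.
\end{theorem}

\subsection{The spectral gap}
Behind \eqref{eq:rate} is an estimate that is uniform in both parameters of the model.
\begin{theorem}[Order of the gap]\label{th:gap}
For all $\la>1$ and $n\ge1$,
\[
c\,(n\wedge N)^{-1/3}\le\ga_n\le C\,(n\wedge N)^{-1/3}.
\]
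\end{theorem}
The lower bound comes from an inequality that needs no assumption on the tilts.
\begin{theorem}\label{th:general}
For all $n\ge1$ and $a\in(0,\infty)^n$,
\[
\gap(a)\ge\frac14\Big(\frac{\min_ia_i}{\pi_a(x_1)}\Big)^{1/2}.
\]
\end{theorem}
A line with unit tilt descends from height $M$ along a parabola, in a time of order $\sqrt M$. Theorem \ref{th:general} says that the relaxation time of the whole system is at most of the order of this descent time, with $M$ the mean height of the top line.

\subsection{The infinite ensemble as a Markov process}
Let $\K=\{x\in\ell^2:x_1\ge x_2\ge\dots\ge0\}$, with the $\ell^2$ metric. For geometric tilts, let $0=\ga_{n,0}<\ga_{n,1}\le\ga_{n,2}\le\dots$ be the eigenvalues of $H-E$, repeated according to multiplicity. Thus $\ga_{n,1}=\ga_n$.
\begin{theorem}[Discrete spectrum]\label{th:markov}
Let $\la>1$. For each $m\ge0$ the limit $\ga_{\infty,m}=\lim_n\ga_{n,m}$ exists and is finite, and
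\[
\#\{m:\ga_{\infty,m}\le\Lambda\}\le\exp(C_\la\log^2\Lambda),\qquad\Lambda\ge2.
\]
Under $\mu^0$, $\uX$ is a reversible Markov process on $\K$. There is an orthonormal basis $f_0=1,f_1,f_2,\dots$ of $L^2(\pi_\infty)$, consisting of continuous functions, such that its transition density with respect to $\pi_\infty$ is
\begin{equation}\label{eq:kernel}
p_t(x,y)=\sum_{m\ge0}e^{-t\ga_{\infty,m}}f_m(x)f_m(y).
\end{equation}
For every $t>0$ the series converges uniformly on bounded sets, and $\sum_me^{-t\ga_{\infty,m}}<\infty$.
\end{theorem}
We do not determine whether the eigenvalue $\ga$ is simple, or whether $\ga/(\la-1)^{1/3}$ converges as $\la\downarrow1$.

\subsection{Proof ideas}
The arguments of \cite{CG,GW} search for times at which the order of two ensembles is reversed. We work with eigenfunctions instead. A first observation is that log-concavity already gives a gap uniform in $n$. Indeed, the Poincar\'e constant of a log-concave measure is at most a universal multiple of the trace of its covariance matrix \cite{KLS,Bob}, and for $\pi_n$ this trace is bounded in $n$. With our moment bounds this only yields $\ga_n\ge cN^{-7/3}$, and we will not use it.

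To get the correct order, we take an increasing eigenfunction $f$ for the gap. The homogeneity of $V$ and of the cone $\An$ gives the exact identity
\[
\gap(a)^2\,\pi_a(x\cdot\nabla f)=3\,\pi_a(a\cdot\nabla f).
\]
All terms are nonnegative. It is thus enough to show that $x_1$ is not much larger than usual when $\pi_a$ is weighted by $u=\sum_i\partial_if$. By (M3), $u\le e^{t\gap(a)}P_tu$. If the gap were small, the weighted measure would therefore be nearly invariant. It could then not put much mass on high configurations, since these come down quickly. The matching upper bound follows from a similar identity for the test function $\sum_ix_i^4$.

For infinitely many lines, we count eigenvalues uniformly in $n$. Low energy eigenfunctions live mostly on a set of small metric entropy in $\ell^2$, and a dimension free Harnack inequality limits their total mass on each small ball. This gives enough compactness to pass the spectral decomposition to the limit.

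\subsection{Organization of the article}
Section \ref{sec:parabola} contains the estimates on heights. Theorems \ref{th:gap} and \ref{th:general} are proved in Section \ref{sec:gap}, and Theorem \ref{th:markov} in Section \ref{sec:infinite}. Theorems \ref{th:cov} and \ref{th:mix} are deduced in Section \ref{sec:mixing}.

\section{A comparison with parabolas}\label{sec:parabola}
A parabolic floor can be traded for an area tilt. This device goes back to the model of \cite{FS}, and versions of it are used in \cite{CIW1,BCG,GW}. We need the following form.
\begin{lemma}\label{lem:parabola}
Suppose $\min_ia_i\ge1$. Let $h\ge0$ satisfy $h''=1/2$, $h(\ell)\ge x_1$ and $h(r)\ge y_1$, where $x,y\in\An$. Let $\uX$ have law $\bbP^{x,y}_{\ell,r}[\,\cdot\mid a,h_0]$, with $h_0\le h$. Then for any $z,z'\in\An$ we have $\uX\preceq h\one+\uY$, where $\uY$ has law $\bbP^{z,z'}_{\ell,r}[\,\cdot\mid a/2]$.
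\end{lemma}
\begin{proof}
By Lemma \ref{lem:mono} we may raise the floor to $h$ and the boundary data to $z+h(\ell)\one$ and $z'+h(r)\one$. Now subtract $h$ from each line. By the Cameron-Martin formula, each shifted line $Y$ acquires a weight proportional to $\exp(-\int h'\dd Y)$. Since the endpoints are fixed, this is proportional to $\exp(\int h''Y)$. So the shifted lines have floor zero and tilts $a_i-\frac12\ge a_i/2$. Lemma \ref{lem:mono} allows us to lower these to $a_i/2$.
\end{proof}

\subsection{Coming down}
\begin{lemma}\label{lem:lyap}
Suppose $\min_ia_i\ge1$. Set $M=\pi_a(x_1)$, $\theta=M^{-1/2}$ and $W(x)=e^{\theta\sqrt{x_1}}$. Then
\[
P_tW\le4+4e^{-\theta t/2}\,W,\qquad t>0.
\]
\end{lemma}
\begin{proof}
Fix $x,y\in\An$ and $t>0$. Let $h(s)=(\rho-s/2)^2$, with $\rho=\sqrt{x_1}\vee(t/2)$. For large $T$, Lemma \ref{lem:parabola} applies on $[0,T]$. Let $T\to\infty$ using \eqref{eq:limits}, and then average over $z$ with law $\pi_{a/2}$. By (M1), we find that under $\bbP_x^a$,
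\[
X^1(t)\preceq(\sqrt{x_1}-t/2)_+^2+2^{1/3}Z,
\]
where $Z$ has the law of $x_1$ under $\pi_a$. By \eqref{eq:moments}, $\E e^{Z/(2M)}\le2$. Since $2^{1/6}\sqrt v\le2^{-2/3}+v/2$ for $v\ge0$, we get $\E\exp(2^{1/6}\theta\sqrt Z)\le2\exp(2^{-2/3})<4$. Subadditivity of the square root now gives
$P_tW(x)\le4\exp\big(\theta(\sqrt{x_1}-t/2)_+\big)$, which implies the claim.
\end{proof}

\subsection{The height of the ensemble}
That $\sup_nM_n<\infty$ was proved in \cite{CIW1}, by a recursion for curved maxima. To obtain the right dependence on $\la$, we run a similar recursion on blocks of $N$ lines.
\begin{proposition}\label{pro:height}
Let $k=n\wedge N$. Then $M_n\le Ck^{2/3}$ and $\sum_{i\le k}\pi_n(x_i)\ge ck^{5/3}$.
\end{proposition}
\begin{proof}
First consider $k$ lines with all tilts equal to $1/2$. Call their invariant measure $\bar\pi_k$ and their lowest eigenvalue $\bar E_k$. The ground state is a Slater determinant of Airy functions \cite{IVW}. Hence $\bar E_k=\frac12\sum_{j\le k}\omega_j$, where $-\omega_j$ is the $j$-th zero of the Airy function, and $cj^{2/3}\le\omega_j\le Cj^{2/3}$. We claim that
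\begin{equation}\label{eq:equal}
\bar\pi_k(x_1)\le\omega_k,\qquad\sum_{i\le k}\bar\pi_k(x_i)=\tfrac23\sum_{j\le k}\omega_j.
\end{equation}
For fixed $x_1$, the function $\Phi(x_1,\cdot)$, extended by zero, is a trial function for $k-1$ lines. Integrating over $x_1$ gives $\bar E_k\ge\bar E_{k-1}+\frac12\bar\pi_k(x_1)$, which is the first claim. The second is the identity $\pi_a(V)=\frac23E_a$, obtained by differentiating $E_{sa}=s^{2/3}E_a$ at $s=1$.

The top $k$ geometric tilts lie in $[1,e]$. So (M1), (M2) and \eqref{eq:equal} give the lower bound in the proposition, and also the upper bound when $n\le N$.

Now let $n>N$, let $\uX$ have law $\mu_n^0$, and put $R=\sup_{t\in\R}\,(X^{N+1}(t)-t^2/4)>0$. We bound $\E R$ using the decomposition of Lyons and Zheng \cite{LZ}. Fix $T>0$. By reversibility, $s\mapsto\uX(T-s)$ solves \eqref{eq:sde} for some Brownian motion $\hat{\uB}$. Subtracting the two equations cancels the drift and gives
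\[
\uX(t)-\uX(0)=\tfrac12\uB(t)+\tfrac12\big(\hat{\uB}(T-t)-\hat{\uB}(T)\big),\qquad0\le t\le T.
\]
The right side is the average of two standard Brownian motions. Let $\kappa=\E\sup_{t\ge0}(B(t)-t^2/4)$ for a one-dimensional Brownian motion $B$; this is finite. Letting $T\to\infty$, and treating negative times in the same way, we obtain
\begin{equation}\label{eq:R}
\E R\le\pi_n(x_{N+1})+2\kappa\le e^{-1/3}M_n+2\kappa,
\end{equation}
where the last step uses \eqref{eq:means}.

Condition on the lines of index larger than $N$ and on everything outside $(-T,T)$. This determines $R$ and the event $G_T=\{X^1(\pm T)\le T^2/4\}$. On $G_T$, by the BG property, Lemma \ref{lem:parabola} applies to the top $N$ lines with $h(t)=R+t^2/4$. Lower all the tilts of $\uY$ to $1/2$. Then average $(z,z')$ over the law of the positions at times $\pm T$ of the stationary $N$-line ensemble with these tilts. By \eqref{eq:equal},
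\[
\E[X^1(0);G_T]\le\E R+\omega_N.
\]
By stationarity, $\bbP(G_T)\to1$ as $T\to\infty$. With \eqref{eq:R} this yields $(1-e^{-1/3})M_n\le2\kappa+\omega_N$.
\end{proof}
Combining this with \eqref{eq:means} and \eqref{eq:moments}, we have
\begin{equation}\label{eq:allmoments}
\pi_n(x_i^p)\le p!\,\big(C(n\wedge N)^{2/3}\la^{-(i-1)/3}\big)^p,\qquad p\in\mathbb N.
\end{equation}
By Fatou's lemma this also holds for $n=\infty$.

\section{Spectral gap estimates}\label{sec:gap}
\subsection{Commutator identities}
To avoid boundary terms we unfold $\An$. Extend $\Phi$ to $\R^n$ so that it is odd under each transposition of coordinates and each sign change. Extend $V$ so that it is invariant under these maps. Then $V$ is Lipschitz and tends to infinity at infinity. The equation $-\frac12\Delta\Phi+V\Phi=E\Phi$ holds weakly on all of $\R^n$. Indeed, only the odd part of a test function contributes, and it vanishes on $\partial\An$. Hence $\Phi$ decays exponentially \cite[Chapter XIII]{RS}. Since $V$ is Lipschitz, elliptic regularity shows that the derivatives of $\Phi$ up to order three are square integrable against any polynomial weight.

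This justifies the integrations by parts below. They are carried out on $\R^n$, with Lebesgue measure divided by $2^nn!$. For invariant integrands this agrees with integration over $\An$. Expressions involving the $a_i$ are written on $\An$ and extended invariantly.

For an odd polynomial $q$, define
\[
Q(x)=\sum_i\int_0^{x_i}q(s)\dd s,\qquad A_q=\sum_i\Big(q(x_i)\partial_i+\tfrac12q'(x_i)\Big).
\]
The functions $Q\Phi$ and $A_q\Phi$ are odd in the above sense and have two derivatives in the weighted spaces. So they lie in the domain of $H$. The product rule gives
\begin{align}
(H-E)(Q\Phi)&=-A_q\Phi,\label{eq:comm1}\\
(H-E)(A_q\Phi)&=-\sum_i\partial_i\big(q'(x_i)\partial_i\Phi\big)-\sum_i\Big(\tfrac14q'''(x_i)+a_iq(x_i)\Big)\Phi.\label{eq:comm2}
\end{align}
For \eqref{eq:comm2} we used the one-variable identity $[\partial^2,q\partial+\frac12q']=2\,\partial q'\partial+\frac12q'''$, together with $[V,A_q]=-\sum_ia_iq(x_i)$.

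\subsection{Proof of Theorem \ref{th:general}}
By (M1) the inequality is invariant under scaling of $a$, so we assume $\min_ia_i=1$. In this subsection we write $\pi=\pi_a$, $\sigma=\gap(a)$ and $D=\sum_i\partial_i$. That the gap of a monotone dynamics has an increasing eigenfunction is familiar from spin systems; see e.g.\ \cite{Nacu}. We need two further properties.
\begin{lemma}\label{lem:eigen}
There is a nonzero increasing $f\in L^2(\pi)$ with $P_tf=e^{-\sigma t}f$ for all $t$, such that $u=Df$ satisfies
\begin{equation}\label{eq:sub}
0\le u\le e^{\sigma t}P_tu,\qquad t>0.
\end{equation}
Moreover,
\begin{equation}\label{eq:virial}
\sigma^2\,\pi(x\cdot\nabla f)=3\,\pi(a\cdot\nabla f).
\end{equation}
\end{lemma}
\begin{proof}
Let $\Pi$ be the orthogonal projection onto the eigenspace of $\sigma$ in $L^2(\pi)$. It does not vanish on $C_c^\infty(\An)$. Each function in that space is a difference of two smooth increasing functions with bounded gradient: add and subtract a large multiple of $\sum_ix_i$. So $f=\Pi g\ne0$ for some such increasing $g$.

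Put $g_s=e^{\sigma s}(P_sg-\pi(g))$. By the spectral theorem, $\nabla g_s\to\nabla f$ in $L^2(\pi)$ as $s\to\infty$. By (M3) and \eqref{eq:grad}, each $g_s$ is smooth and increasing, with bounded gradient. In particular $\partial_if\ge0$ for all $i$. Apply the inequality in (M3) to $g_s$, subtract $P_tg_s(x)$, divide by $\varepsilon$, and let $\varepsilon\downarrow0$. This gives
\[
Dg_{s+t}=e^{\sigma t}DP_tg_s\le e^{\sigma t}P_tDg_s.
\]
Letting $s\to\infty$ proves \eqref{eq:sub}.

Next take $q(s)=s$, so that $Q=|x|^2/2$. By \eqref{eq:comm1} and \eqref{eq:comm2},
\[
(H-E)^2(Q\Phi)=\Delta\Phi+V\Phi=(3V-2E)\Phi.
\]
Pairing with $f\Phi$ and using $\pi(f)=0$, we get $\sigma^2\pi(fQ)=3\pi(fV)$. Finally, $\sigma\pi(fQ)=\cE(f,Q)=\frac12\pi(x\cdot\nabla f)$ and $\sigma\pi(fV)=\cE(f,V)=\frac12\pi(a\cdot\nabla f)$. This proves \eqref{eq:virial}.
\end{proof}

Since $f$ is increasing and not constant, $\pi(u)>0$. Let $\nu$ be the probability measure $u\,\pi/\pi(u)$. We have $x\cdot\nabla f\le x_1u$ and $a\cdot\nabla f\ge u$, so \eqref{eq:virial} gives
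\begin{equation}\label{eq:key}
\sigma^2\,\nu(x_1)\ge3.
\end{equation}
Let $M,\theta,W$ be as in Lemma \ref{lem:lyap}, and suppose for contradiction that $\sigma<\theta/4$. Both $u$ and $W$ are in $L^2(\pi)$, so $\nu(W)<\infty$. By \eqref{eq:sub}, reversibility and Lemma \ref{lem:lyap},
\[
\nu(W)\le e^{\sigma t}\nu(P_tW)\le4e^{\theta t/4}+4e^{-\theta t/4}\,\nu(W).
\]
Choosing $t$ with $e^{\theta t/4}=8$ gives $\nu(W)\le64$. Since $v^2\le4e^{-2}e^v$ for $v\ge0$, we have $x_1\le4e^{-2}MW$, and hence $\nu(x_1)\le35M$. Then \eqref{eq:key} yields $\sigma^2\ge\frac3{35}\theta^2>\frac1{16}\theta^2$, a contradiction. \qed

\subsection{Proof of Theorem \ref{th:gap}}
The lower bound follows from Theorem \ref{th:general} and Proposition \ref{pro:height}. For the upper bound we compare the first and third moments of a spectral measure, as in the sum rule method of many-body physics \cite{BLM}.

Take $q(s)=s^3$ and write $A=A_q$. Set
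\[
m_1=\langle Q\Phi,(H-E)Q\Phi\rangle=\tfrac12\sum_i\pi_n(x_i^6),\qquad m_3=\langle A\Phi,(H-E)A\Phi\rangle.
\]
By \eqref{eq:comm1}, these are the first and third moments of the spectral measure of $H-E$ in the vector $Q\Phi$. That measure is carried by $\{0\}\cup[\ga_n,\infty)$, so $m_3\ge\ga_n^2m_1$.

To compute $m_3$, put
\[
J=\sum_i\int x_i^4(\partial_i\Phi)^2,\qquad S_2=\sum_i\pi_n(x_i^2),\qquad S_5=\sum_ia_i\pi_n(x_i^5).
\]
We use the identity $\partial_iA\Phi=A\partial_i\Phi+3x_i^2\partial_i\Phi+3x_i\Phi$, and the integration by parts formula $\int w\,\psi A\psi=-\frac12\int\psi^2\sum_jx_j^3\partial_jw$. By \eqref{eq:comm2},
\begin{align*}
m_3&=\sum_i\int3x_i^2\,\partial_i\Phi\,\partial_iA\Phi-\int\Big(\tfrac32n+\sum_ia_ix_i^3\Big)\Phi A\Phi\\
&=\big(-3J+9J-\tfrac{27}2S_2\big)+\tfrac32S_5.
\end{align*}
Now pair \eqref{eq:comm2} for $q(s)=s^5$ with $\Phi$. The left side vanishes, so $5J=15S_2+S_5$. Thus $m_3=\frac92S_2+\frac{27}{10}S_5$, and
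\[
\ga_n^2\le\frac{9S_2+\frac{27}5S_5}{\sum_i\pi_n(x_i^6)}.
\]
Let $k=n\wedge N$. Since $\la\ge e^{1/N}$, we have $\sum_{i\le n}\la^{-2(i-1)/3}\le Ck$. So \eqref{eq:allmoments} gives $S_2\le Ck^{7/3}$ and $S_5\le Ck^{13/3}$. By Jensen's inequality and Proposition \ref{pro:height}, $\sum_{i\le k}\pi_n(x_i^6)\ge ck^5$. Hence $\ga_n^2\le Ck^{-2/3}$. \qed

\section{Infinitely many lines}\label{sec:infinite}
From now on $\la>1$ is fixed and $a_i=\la^{i-1}$. Let $(f_{n,m})_{m\ge0}$ be an orthonormal basis of $L^2(\pi_n)$ with $P_t^nf_{n,m}=e^{-t\ga_{n,m}}f_{n,m}$. We take $f_{n,0}=1$ and, by Lemma \ref{lem:eigen}, $f_{n,1}$ increasing. We first prove estimates that are uniform in $n$, and then take the limit.

\subsection{Uniform control of eigenfunctions}
The next lemma is Wang's Harnack inequality \cite{W97}. As our drift is singular at the boundary, we include the coupling proof, which is due to \cite{ATW}.
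\begin{lemma}\label{lem:harnack}
For $g\in L^2(\pi_n)$, $x,y\in\An$ and $t>0$,
\[
(P^n_tg(x))^2\le e^{|x-y|^2/t}\,P^n_t(g^2)(y).
\]
\end{lemma}
\begin{proof}
We may assume that $g$ is bounded and nonnegative. Let $\uY$ solve \eqref{eq:sde} from $y$. Let $\uX$ start from $x$ and be driven by the same Brownian motion, with the additional drift
\[
\eta=\frac{|x-y|}t\,\frac{\uY-\uX}{|\uY-\uX|}.
\]
We set $\eta=0$ once the processes have met or $\uX$ has left $\An$. Let $Z=\exp(-\int_0^t\eta\cdot\mathrm d\uB-\frac12\int_0^t|\eta|^2)$. By Girsanov's theorem, $\uX$ solves \eqref{eq:sde} under the equivalent measure with density $Z$. In particular it almost surely stays in $\An$ up to time $t$. By concavity of $\log\Phi$, the distance $|\uX-\uY|$ decreases at speed at least $|x-y|/t$ until it vanishes. So $\uX(t)=\uY(t)$, and $P^n_tg(x)=\E[Zg(\uY(t))]$. The claim follows from the Cauchy-Schwarz inequality, since $\E Z^2\le e^{|x-y|^2/t}$.
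\end{proof}
By \eqref{eq:allmoments} there is $R_0=R_0(\la)$ with $\pi_n(|y|\le R_0)\ge1/2$ for all $n$. Integrate Lemma \ref{lem:harnack} over these $y$, and apply the result to $f=f_{n,m}$ and to $|\nabla f|$. Using \eqref{eq:grad} and $\pi_n(|\nabla f|^2)=2\ga_{n,m}$, we find that for every $s>0$,
\begin{equation}\label{eq:local}
|f_{n,m}(x)|+|\nabla f_{n,m}(x)|\le\sqrt2\,\big(1+\sqrt{2\ga_{n,m}}\big)\exp\Big(s\ga_{n,m}+\frac{(|x|+R_0)^2}{2s}\Big).
\end{equation}

Next we locate the mass of the eigenfunctions. Let $w_i=\la^{(i-1)/4}$ and $U(x)=w\cdot x$. Note that $U(x)\ge|x|$ on $\An$.
\begin{lemma}\label{lem:U}
For all $n$ and $m$, we have $\pi_n(Uf_{n,m}^2)\le2\ga_{n,m}+C_\la$.
\end{lemma}
\begin{proof}
Let $a'=a-w/2$, so that $a'\ge a/2$ and $H_a=H_{a'}+U/2$. Evaluating this identity of forms at $f_{n,m}\Phi$ gives
\[
E_a+\ga_{n,m}\ge E_{a'}+\tfrac12\pi_n(Uf_{n,m}^2).
\]
Evaluating it at the ground state of $H_{a'}$ gives $E_a\le E_{a'}+\frac12\pi_{a'}(U)$. By (M1) and \eqref{eq:allmoments}, $\pi_{a'}(U)\le2^{1/3}\pi_n(U)\le CN^{2/3}\sum_{i\ge0}\la^{-i/12}$.
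\end{proof}

\subsection{Counting eigenvalues}
Harnack inequalities are an established route to eigenvalue estimates; see \cite{W00}. Here the geometric decay of the heights makes the estimate independent of the dimension.
\begin{proposition}\label{pro:count}
For all $n$ and $\Lambda\ge2$, we have $\#\{m:\ga_{n,m}\le\Lambda\}\le\exp(C_\la\log^2\Lambda)$.
\end{proposition}
\begin{proof}
Let $I=\{m:\ga_{n,m}\le\Lambda\}$ and $F=\sum_{m\in I}f_{n,m}^2$. By Lemma \ref{lem:U}, there is $R\le C_\la\Lambda$ such that
\begin{equation}\label{eq:half}
\int_{\{U\le R\}}F\dd\pi_n\ge|I|/2.
\end{equation}
Let $S\subset\An$ be a Borel set of diameter at most $\Lambda^{-1/2}$, and let $x\in S$. Take $t=1/\Lambda$ and $g=\sum_{m\in I}e^{t\ga_{n,m}}f_{n,m}(x)f_{n,m}$. Then $P^n_tg(x)=F(x)$ and $\pi_n(g^2)\le e^2F(x)$. Integrating Lemma \ref{lem:harnack} over $y\in S$ gives $F(x)^2\pi_n(S)\le e^3F(x)$. Hence
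\begin{equation}\label{eq:cell}
\int_SF\dd\pi_n\le e^3.
\end{equation}

It remains to cover $\{U\le R\}$ by such sets. On this set, $0<x_i\le R\la^{-(i-1)/4}$. So there is $1\le k\le n\wedge C_\la\log\Lambda$ such that $\sum_{i>k}(x_i-y_i)^2\le1/(2\Lambda)$ for any two of its points. Divide the range $[0,R]^k$ of the first $k$ coordinates into cubes of side at most $(2k\Lambda)^{-1/2}$. This splits $\{U\le R\}$ into at most
\[
(1+R\sqrt{2k\Lambda})^k\le\exp(C_\la\log^2\Lambda)
\]
sets of diameter at most $\Lambda^{-1/2}$. Now combine \eqref{eq:half} and \eqref{eq:cell}.
\end{proof}
In particular $\ga_{n,m}\ge\exp(c_\la\sqrt{\log(m+1)})-2$. Therefore
\begin{equation}\label{eq:trace}
\sum_m\sup_ne^{-t\ga_{n,m}}<\infty\qquad\text{for every }t>0.
\end{equation}

\subsection{Proof of Theorem \ref{th:markov}}
A general stability theory for diffusions with log-concave invariant measures is developed in \cite{ASZ}. The estimates above allow a direct argument, which also gives convergence of the spectrum.

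Embed the closure of $\An$ in $\K$ by appending zeros. By \eqref{eq:allmoments}, $\sum_{i>k}\pi_n(x_i^2)$ tends to zero exponentially fast in $k$, uniformly in $n\le\infty$. So $\pi_\infty(\K)=1$. Moreover, by Theorem \ref{th:known}, the law of $(\uX(t_0),\dots,\uX(t_l))$ under $\mu_n^0$ converges weakly in $\K^{l+1}$ to its law under $\mu^0$.
\begin{lemma}\label{lem:support}
The measure $\pi_\infty$ charges every nonempty open subset of $\K$.
\end{lemma}
\begin{proof}
Fix $z\in\K$ and $\delta>0$. For large $k$ we have $\sum_{i>k}z_i^2<\delta^2$, and the event $\sum_{i>k}X^i(0)^2<\delta^2/k$ has positive probability. On this event, resample the top $k$ lines on $[-1,1]$ using the BG property. Their law at time zero charges every open subset of $\{x_1>\dots>x_k>X^{k+1}(0)\}$. The closure of this region contains $(z_i+\delta/\sqrt k)_{i\le k}$. Hence $|\uX(0)-z|<4\delta$ with positive probability.
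\end{proof}

\emph{Limits of eigenfunctions.} By Lemma \ref{lem:support}, for each $m$ there are $m+1$ bounded Lipschitz functions on $\K$ that are linearly independent in $L^2(\pi_\infty)$. Their Gram matrices in $L^2(\pi_n)$ converge, and their Dirichlet forms are bounded in $n$. So $\sup_n\ga_{n,m}<\infty$ by the min-max principle.

By \eqref{eq:local}, $f_{n,m}$ extends continuously to the closure of $\An$. We regard it as a function on $\K$ that depends only on the first $n$ coordinates. On each bounded set, these functions are bounded and Lipschitz uniformly in $n$. Given any subsequence, we can thus extract a further one along which, for every $m$, $\ga_{n,m}$ converges to some $\ga_{\infty,m}$ and $f_{n,m}$ converges pointwise to a continuous $f_m$. We work along this subsequence. The bound on $|f_{n,m}|$ in \eqref{eq:local} passes to the limit. So does Proposition \ref{pro:count}, after enlarging $C_\la$.

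By Skorokhod's theorem there are random variables $\xi_n$ with law $\pi_n$ converging almost surely in $\K$ to $\xi$ with law $\pi_\infty$. Write $g_n\Rightarrow g$ if $g_n(\xi_n)\to g(\xi)$ in $L^2$. By equicontinuity, $f_{n,m}(\xi_n)\to f_m(\xi)$ almost surely. Lemma \ref{lem:U} gives $\sup_n\pi_n(f_{n,m}^2;|x|>R)\to0$ as $R\to\infty$. With \eqref{eq:local}, this shows that the squares are uniformly integrable. Thus $f_{n,m}\Rightarrow f_m$, and the $f_m$ are orthonormal.

If $g$ is bounded and $1$-Lipschitz, then
\[
\pi_n(g^2)-\sum_{m<l}\pi_n(gf_{n,m})^2\le\frac1{2\ga_{n,l}}.
\]
Let $n\to\infty$ and then $l\to\infty$. This shows that $g$ lies in the closed span of the $f_m$, which therefore form a basis of $L^2(\pi_\infty)$.

\emph{The Markov property.} Define $P_t^\infty g=\sum_me^{-t\ga_{\infty,m}}\pi_\infty(gf_m)f_m$. If $g_n\Rightarrow g$, then $P_t^ng_n\Rightarrow P_t^\infty g$. Indeed, each term of the expansion converges, and the sum of the terms with $m\ge l$ has norm at most $e^{-t\ga_{n,l}}\|g_n\|_{L^2(\pi_n)}$. The relation $\Rightarrow$ is also preserved under multiplication by a bounded continuous function. So for bounded continuous $g_0,\dots,g_l$ and times $t_0<\dots<t_l$, the Markov property of $\mu_n^0$ gives in the limit
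\begin{equation}\label{eq:fdd}
\mu^0\Big(\prod_{r=0}^lg_r(\uX(t_r))\Big)=\pi_\infty\Big(g_0\,P^\infty_{t_1-t_0}\big(g_1\cdots P^\infty_{t_l-t_{l-1}}g_l\big)\Big).
\end{equation}

By \eqref{eq:trace} and \eqref{eq:local} with $s=t/4$, the series \eqref{eq:kernel} converges uniformly on bounded sets. It also converges in $L^2(\pi_\infty)$ for each fixed $x$, and in $L^2(\pi_\infty\otimes\pi_\infty)$. Thus $p_t$ is a continuous symmetric kernel for $P_t^\infty$. It integrates to one and satisfies the Chapman-Kolmogorov equations. It is nonnegative almost everywhere by \eqref{eq:fdd}, and hence everywhere by Lemma \ref{lem:support}. So \eqref{eq:fdd} says that $\uX$ is a reversible Markov process with transition density $p_t$.

Finally, \eqref{eq:fdd} shows that $P_t^\infty$, and hence its spectrum, is determined by $\mu^0$. Therefore the limits $\ga_{\infty,m}$ do not depend on the subsequence. \qed

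\section{Decay of correlations and mixing}\label{sec:mixing}
By Theorem \ref{th:markov}, $\ga_n\to\ga:=\ga_{\infty,1}$, and Theorem \ref{th:gap} gives \eqref{eq:rate}. Let $\ga'$ be the smallest of the $\ga_{\infty,m}$ that exceeds $\ga$. Let $\Pi$ be the orthogonal projection onto the eigenspace of $\ga$, which has finite dimension.

\begin{proof}[Proof of Theorem \ref{th:mix}]
Write $\E[F\mid\uX(0)]=g(\uX(0))$ and $\E[G\mid\uX(t)]=h(\uX(t))$. By the Markov property, $\cov(F,G)=\cov_{\pi_\infty}(g,P_t^\infty h)$. This gives the inequality, with equality for $F=f_1(\uX(0))$ and $G=f_1(\uX(t))$.

Again by the Markov property, the joint law of $(\uX_{\le0},\uX_{\ge t})$ has density $p_t(\uX(0),\uX(t))$ with respect to the product law. So $\beta(t)=\frac12\|p_t-1\|_{L^1(\pi_\infty\otimes\pi_\infty)}$. Let $\Theta=\sum_{m:\ga_{\infty,m}=\ga}f_m\otimes f_m$, which is not zero. For $t\ge1$,
\[
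\|p_t-1-e^{-\ga t}\Theta\|^2_{L^2(\pi_\infty\otimes\pi_\infty)}=\sum_{m:\ga_{\infty,m}\ge\ga'}e^{-2t\ga_{\infty,m}}\le C_\la e^{-2\ga't}.
\]
The claim follows, with $b=\frac12\|\Theta\|_{L^1(\pi_\infty\otimes\pi_\infty)}$.
\end{proof}

For Theorem \ref{th:cov} we must show that the slowest mode is visible in every line. We use the FKG inequality
\begin{equation}\label{eq:fkg}
\cov_{\pi_\infty}(g,h)\ge0\qquad\text{for continuous increasing }g,h\in L^2(\pi_\infty).
\end{equation}
An FKG inequality for area tilted ensembles was proved in \cite{GW}. The form \eqref{eq:fkg} also follows from the usual semigroup argument (cf.\ \cite{HP}). Indeed, if $g,h$ are bounded, Lipschitz and increasing, then (M3) gives $\cov_{\pi_n}(g,h)=\int_0^\infty\cE(g,P^n_th)\dd t\ge0$. One lets $n\to\infty$, and then removes the extra assumptions by inf-convolution and truncation.

\begin{lemma}\label{lem:strict}
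If $f\in L^2(\pi_\infty)$ is continuous, increasing and not constant, then $\cov_{\pi_\infty}(f,x_j)>0$ for every $j$.
\end{lemma}
\begin{proof}
Write $\pi=\pi_\infty$. By \eqref{eq:fkg} the covariance is nonnegative; suppose it is zero. Let $F=\arctan f$. Both $F$ and $f-F$ are increasing, so \eqref{eq:fkg} forces $\cov_\pi(F,x_j)=0$. Splitting $x_j$ in the same way, we get $\cov_\pi(F,\varphi(x_j))=0$ for every monotone $1$-Lipschitz $\varphi$.

For $L,\varepsilon>0$, define bounded continuous increasing functions $F^-\le F\le F^+$ by
\begin{align*}
F^+(x)&=F(x_1\vee L,\dots,x_j\vee L,x_{j+1},x_{j+2},\dots),\\
F^-(x)&=F(x_1,\dots,x_{j-1},x_j\wedge\varepsilon,x_{j+1}\wedge\varepsilon,\dots).
\end{align*}
Take $\varphi=(x_j-L)_+$. Then $F^+=F$ wherever $\varphi\ne0$, so by \eqref{eq:fkg},
\[
\pi(F)\pi(\varphi)=\pi(F\varphi)=\pi(F^+\varphi)\ge\pi(F^+)\pi(\varphi).
\]
By Lemma \ref{lem:support}, $\pi(\varphi)>0$. Hence $F^+=F$ almost everywhere, and then everywhere by continuity and the same lemma. The same argument with the decreasing function $\varphi=(\varepsilon-x_j)_+$ gives $F^-=F$.

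Letting $\varepsilon\downarrow0$, we see that $F$ depends only on $x_1,\dots,x_{j-1}$. Since $F=F^+$, its value does not change when all of these are replaced by any $L\ge x_1$. So $F$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cov}]
We have already proved \eqref{eq:rate}. We use the subsequence and the notation of Section \ref{sec:infinite}. By \eqref{eq:allmoments}, the coordinate functions satisfy $x_i\Rightarrow x_i$. For $t>0$, \eqref{eq:local} and \eqref{eq:trace} allow us to pass to the limit term by term in
\[
P_t^nx_i=\sum_me^{-t\ga_{n,m}}\pi_n(x_if_{n,m})f_{n,m},
\]
at each point of $\K$. So by (M3), the continuous function $P_t^\infty x_i$ is increasing. The same is then true of $\Pi x_i$, which is the pointwise limit of $e^{\ga t}(P_t^\infty x_i-\pi_\infty(x_i))$ as $t\to\infty$.

We have $\cov(X^i(0),X^j(t))=\cov_{\pi_\infty}(P_t^\infty x_i,x_j)$. This is nonnegative by \eqref{eq:fkg}, and at most $e^{-\ga t}(\pi_\infty(x_i^2)\pi_\infty(x_j^2))^{1/2}$. With \eqref{eq:allmoments}, this proves \eqref{eq:covbound}.

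The spectral expansion gives \eqref{eq:covasym} with $c_{ij}=\cov_{\pi_\infty}(\Pi x_i,x_j)$, and it remains to see that $c_{ij}>0$. The function $f_1$ is increasing, being a limit of the $f_{n,1}$, and it is not constant. By Lemma \ref{lem:strict},
\[
\pi_\infty(f_1\,\Pi x_i)=\cov_{\pi_\infty}(f_1,x_i)>0.
\]
So $\Pi x_i$ is not constant. Applying Lemma \ref{lem:strict} to it gives $c_{ij}>0$.
\end{proof}

\end{document}
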